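\documentclass[12pt]{iopart}
\usepackage{amsfonts}

\begin{document}

\newcommand{\cN}{\mathcal{N}}

\title{Closures and non-integrability of the KdV-Volterra chain.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the autonomous local relations that close the KdV-Volterra chain into a finite system of evolution equations and are analytic at a nonzero constant solution. With no bound on their order or length, the only ones are the periodicity condition, the travelling-wave equation and the known Volterra reduction. We also find all local symmetries and conservation laws of the chain, which show that the chain itself is not integrable.
\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is the KdV-Volterra chain (KdVVC)
\begin{equation}
 q_{n,t} = q_{n,xxx} + 6 \left( N_{n} \right)_{x},
 \qquad N_{n} = q_{n+1} q_{n}^{3} q_{n-1}.
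\label{chain}
\end{equation}
Pritula and Vekslerchik \cite{PV} introduced it, reduced it to the Volterra hierarchy \cite{M,KvM} and thus obtained its hyperelliptic solutions. In terms of $q_{n}$ their reduction is the modified Volterra lattice $q_{n,x}=q_{n}^{2}(q_{n+1}-q_{n-1})$. They also observed that the multi-soliton solutions point to integrability of (\ref{chain}), while the reduction $q_{n}=q$, a quintic KdV equation, points the other way. They left this question open and suggested that the chain is only conditionally integrable, in the sense of \cite{DGRW}. We know of no later work that settles it, or that decides whether the Volterra reduction is one of many.

The Volterra reduction expresses all $q_{n}$ through $q_{0}$ and $q_{1}$, and so closes the chain into the third-order flow of the Kaup-Newell hierarchy \cite{KN},
\begin{equation}
 \begin{array}{l}
 q_{0,t} = \left( q_{0,xx} - 6q_{0}q_{1}q_{0,x} + 6q_{0}^{3}q_{1}^{2} \right)_{x}, \\[1mm]
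 q_{1,t} = \left( q_{1,xx} + 6q_{0}q_{1}q_{1,x} + 6q_{0}^{2}q_{1}^{3} \right)_{x}.
 \end{array}
\label{kn}
\end{equation}
This link between lattices and evolution systems is well known \cite{SY,AP}. Here we prove a converse to the result of \cite{PV}. Among the autonomous closures of any order and length that are analytic at a nonzero constant solution, there is nothing besides the Volterra reduction and two elementary families. We also prove that (\ref{chain}) has no higher symmetries and only linear conservation laws. Thus the conjecture of conditional integrability is correct, and within this class of closures the condition is unique.

Our closures are a lattice version of the generalized conditional symmetries of \cite{FL}. To study them we use the symbolic method \cite{SW,MN} and the idea of Zakharov and Schulman \cite{ZS} that resonances produce obstructions. In our problem the unknown is the dispersion curve to which the closure confines the linear waves. The symmetries are found by the standard technique of \cite{MSY}, which was applied to a pair of coupled KdV equations in \cite{V}.

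In section \ref{sec-clos} we state the classification and derive a condition on the dispersion curve. We solve this condition in section \ref{sec-curve} and recover the closures from their curves in section \ref{sec-rec}. Section \ref{sec-sym} deals with symmetries and conservation laws.

\section{Closures of the KdVVC. \label{sec-clos}}

Let $D$ and $D_{t}$ be the total derivatives in $x$ and $t$, let $T$ be the shift $n \to n+1$, and let $[q_{j}]$ stand for $q_{j}$ and finitely many of its $x$-derivatives. All quantities may be complex. By a \textit{closure} of length $r\ge1$ we mean a relation
\begin{equation}
 q_{n+r} = \Phi\left( [q_{n}], \dots, [q_{n+r-1}] \right), \qquad n\in\mathbb{Z},
\label{closure}
\end{equation}
with no explicit dependence on $n$, $x$, $t$ and with three properties. First, it is satisfied by some constant solution $q_{n}=q_{*}\ne0$, near which $\Phi$ is analytic. Second, near this solution it can be solved in the same manner for $q_{n}$, so that $r$ consecutive fields determine all the others. Third, it is preserved by (\ref{chain}): for $R=q_{r}-\Phi([q_{0}],\dots,[q_{r-1}])$,
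\begin{equation}
 D_{t}R = \sum\nolimits_{i,j} \alpha_{ij} \, D^{i}T^{j}R,
\label{inv}
\end{equation}
where the sum is finite and the $\alpha_{ij}$ are analytic.

Our main result is the following: \textit{the closures of the KdVVC are exactly the relations
\begin{eqnarray}
 && q_{n+r} = q_{n},
\label{per}
\\
 && q_{n,xx} + 6N_{n} = v q_{n} + 6q_{*}^{5} - vq_{*}, \qquad v\in\mathbb{C},
\label{tw}
\\
 && q_{n,x} = \pm q_{n}^{2} \left( q_{n+1} - q_{n-1} \right),
\label{vol}
\end{eqnarray}
the last two being solved for $q_{n+1}$ and having length two.}

We first check that these are closures. This is clear for (\ref{per}), and also for (\ref{tw}), which implies $q_{n,t}=vq_{n,x}$. For (\ref{vol}) it is essentially the result of \cite{PV}, and in their variables it takes a few lines. The reflection $n\to-n$ allows us to take the upper sign. Put
\[
 u_{n}=q_{n}q_{n-1}, \quad A_{n}=u_{n}(u_{n+1}+u_{n}+u_{n-1}), \quad H_{n}=q_{n,xx}+6N_{n}.
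\]
By virtue of (\ref{vol}), $Du_{n}=u_{n}(u_{n+1}-u_{n-1})$, and hence
\[
 DA_{n}=u_{n}(A_{n+1}-A_{n-1}), \qquad H_{n}=q_{n}(A_{n+1}+A_{n}).
\]
These give $DH_{n}=q_{n}^{2}(H_{n+1}-H_{n-1})$. Therefore
\[
 D_{t}\left( q_{n+1}-q_{n-1}-q_{n}^{-2}q_{n,x} \right)
 = D\left( H_{n+1}-H_{n-1}-q_{n}^{-2}DH_{n} \right)
\]
vanishes on (\ref{vol}), as required.

Now consider an arbitrary closure. The scaling $q\to\lambda q(\lambda^{2}x,\lambda^{6}t)$ makes $q_{*}=1$. Put $q_{n}=1+y_{n}$ and denote by $F^{(l)}$ the part of degree $l$ in $y$ of a function $F$. The linear part of (\ref{chain}) is $y_{t}=\omega(D,T)y$ with
\[
 \omega(k,z) = k^{3}+6k\left( c(z)+3 \right), \qquad c(z)=z+z^{-1}.
\]
The linear part of $R$ is $P(D,T)y_{0}$, where
\begin{equation}
 P(k,z) = z^{r}+p_{r-1}(k)z^{r-1}+\dots+p_{1}(k)z+p_{0}.
\label{P}
\end{equation}
Solvability for $q_{0}$ means that $p_{0}$ is invertible in $\mathbb{C}[k]$, so it is a nonzero constant. We call $\Gamma=\{P=0\}$ the dispersion curve of the closure.

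The symbol $\hat F$ of a homogeneous polynomial $F$ of degree $l$ is the coefficient of $\epsilon_{1}\cdots\epsilon_{l}$ after the substitution $D^{i}y_{j}=\sum_{\nu=1}^{l}\epsilon_{\nu}k_{\nu}^{i}z_{\nu}^{j}$. It determines $F$. Write
\[
 \bar k=\sum k_{\nu}, \qquad \bar z=\prod z_{\nu}, \qquad
 \Delta_{l}=\omega(\bar k,\bar z)-\sum\omega(k_{\nu},z_{\nu}),
\]
and let $J_{l}$ be the ideal of $\mathbb{C}[k_{\nu},z_{\nu}^{\pm1}]$ generated by the $P(k_{\nu},z_{\nu})$. The linear terms of (\ref{inv}) show that $\sum\alpha_{ij}k^{i}z^{j}=\omega(k,z)$ at $y=0$. Thus
\begin{equation}
 D_{t}R-\omega(D,T)R = \sum\beta_{ij}\,D^{i}T^{j}R,
 \qquad \beta_{ij}|_{y=0}=0.
\label{inv2}
\end{equation}
If $l\ge2$ and $R^{(j)}=0$ for $1<j<l$, the terms of degree $l$ in (\ref{inv2}) give
\begin{equation}
 \Delta_{l}\,\hat R^{(l)} \equiv 6\bar k\,P(\bar k,\bar z)\,\hat N_{0}^{(l)} \pmod{J_{l}}.
\label{res}
\end{equation}

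The case $l=2$ always applies. Denote the two points by $(k,z)$ and $(\kappa,\zeta)$. Then $\hat N_{0}^{(2)}=V$ and $\Delta_{2}=3\delta$, where
\begin{eqnarray}
 V &=& c(z/\zeta)+3c(z)+3c(\zeta)+6,
\\
 \delta &=& (k+\kappa)\left( k\kappa+2c(z\zeta) \right)-2k\,c(z)-2\kappa\,c(\zeta).
\end{eqnarray}
So for every $(\kappa,\zeta)\in\Gamma$,
\begin{equation}
 g := (k+\kappa)\,V\,P(k+\kappa,z\zeta) \in (\delta,P)
 \quad \mbox{in } \mathbb{C}[k,z^{\pm1}].
\label{cond}
\end{equation}
In particular, $P$ divides $g$ on the resonance curve $E=\{\delta=0\}$, and $\delta$ divides $g$ on $\Gamma$.

\section{Dispersion curves of the closures. \label{sec-curve}}

In this section we prove that \textit{a polynomial (\ref{P}) that depends on $k$ and satisfies (\ref{cond}) is one of
\begin{equation}
 P = z\left( c(z)+k^{2}/6+b_{0} \right), \qquad P = z^{2}\mp kz-1.
\label{curves}
\end{equation}}
These are the linear parts of (\ref{tw}), with $6b_{0}=18-v$, and of (\ref{vol}). We do not assume that $P$ is irreducible or square-free. Note that $P^{*}=z^{r}P(k,1/z)/p_{0}$ satisfies (\ref{cond}) together with $P$.

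For large $k$ write $P=\prod_{j=1}^{r}(z-Z_{j}(k))$ with Puiseux series $Z_{j}\sim a_{j}k^{s_{j}}$, $a_{j}\ne0$. We call the rational numbers $s_{j}$ the slopes. Since $p_{0}$ is constant, $\sum s_{j}=0$. The degree $m\ge1$ of $P$ in $k$ is the sum of the positive slopes. Let $s>0$ be the largest slope. We take $\zeta\sim a\kappa^{s}$ to be any root of this slope and let $\kappa\to+\infty$.

The factorization of $P$ has two consequences.
\begin{itemize}
\item[(A)] If $k\sim\xi\kappa$ and $z\sim\eta\kappa^{\alpha}$ with $\xi\eta\ne0$, then $P$, normalized by a power of $\kappa$, tends to $\prod_{s_{j}=\alpha}(\eta-a_{j}\xi^{\alpha})$ times a function without zeros.
\item[(B)] $P/z^{r}\to1$ as $|z|/(1+|k|)^{s}\to\infty$.
\end{itemize}
By a \textit{piece} of $E$ we mean a family of holomorphic maps, one for each large $\kappa$, from a fixed disc to $E$. Suppose that on a piece $P$ and $g$, normalized by powers of $\kappa$, converge uniformly to $P_{0}\not\equiv0$ and $g_{0}\not\equiv0$. By (\ref{cond}) and the Hurwitz theorem, every zero of $P_{0}$ is then a zero of $g_{0}$ of at least the same order. Below we omit from $P_{0}$ and $g_{0}$ the factors that have no zeros.

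\subsection{The pieces with $k\sim-\kappa$. \label{sub-a}}

With $k=\sigma-\kappa$ the equation of $E$ becomes
\[
 \kappa\sigma^{2}+B\sigma=2\kappa\left( c(\zeta)-c(z) \right),
 \qquad B=2c(z\zeta)-2c(z)-\kappa^{2}.
\]
Put $z=\eta\kappa^{\alpha}$, $\eta\ne0$, in one of three ranges:
\[
 \alpha=s; \qquad 0<\alpha<s,\ s\ge2; \qquad 0\le\alpha<s=1.
\]
If $\alpha=s=1$, exclude the point $\eta=1/(2a)$. Then $B\sim2z\zeta-\kappa^{2}$ has the exact order $\kappa^{\max(2,\alpha+s)}$, which exceeds $\kappa^{s}$. Hence there is a piece, parametrized by $\eta$, with
\[
 \sigma=2\kappa\left( c(\zeta)-c(z) \right)B^{-1}\left( 1+o(1) \right)=o(\kappa).
\]
On it $P(\sigma,z\zeta)\sim(z\zeta)^{r}$ by (B), so the zeros of $g$ come only from $\sigma$ and $V$. We obtain
\begin{equation}
 P_{0}=\prod_{s_{j}=\alpha}\left( \eta-e^{i\pi\alpha}a_{j} \right),
 \qquad
 g_{0}=\left\{
 \begin{array}{ll}
 (\eta-a)(\eta+a), & \alpha=s, \\
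 1, & 0<\alpha<s, \\
 3\eta+1, & \alpha=0.
 \end{array} \right.
\label{first}
\end{equation}

If $s\ne1$, the case $\alpha=s$ gives $e^{i\pi s}a=\pm a$. So $s$ is an integer, $s\ge2$, and the $a_{j}$ of slope $s$ are distinct. For every $s$, therefore, there are no slopes in $(0,s)$. If $s=1$, we also see that every root of slope zero has $a_{j}=-1/3$, and that
\begin{equation}
 s_{j}=1,\ \ 1+2aa_{j}\ne0 \quad\Longrightarrow\quad
 a_{j}=\pm a, \mbox{ and this value occurs once}.
\label{one}
\end{equation}

\subsection{The case $s\ge2$. \label{sub-b}}

Put $k=\xi\kappa$ and keep $z$ finite. Let $\theta=\lim\kappa^{2}/(2\zeta)$, which equals $1/(2a)$ for $s=2$ and $0$ for $s>2$. Then $\delta/(2\kappa\zeta)\to(1+\xi)(z+\theta\xi)-1$. Near any $\xi\ne-1$ at which the function
\[
 z(\xi)=(1+\xi)^{-1}-\theta\xi
\]
is nonzero, we thus have a piece with $z\to z(\xi)$. On it
\[
 P_{0}=\xi^{m}\prod_{s_{j}=0}\left( z(\xi)-a_{j} \right),
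 \qquad
 g_{0}=\left( 3z(\xi)+1 \right)\prod_{s_{j}=s}\left( az(\xi)-a_{j}(1+\xi)^{s} \right).
\]
Only the factor of $g_{0}$ with $a_{j}=a$ vanishes at $\xi=0$. So $z(\xi)-(1+\xi)^{s}$ must vanish there to order at least $m\ge s\ge2$. Its derivative at zero is $-(1+\theta+s)$. This forces $s=2$, $\theta=-3$, $a=-1/6$, and then
\[
 z(\xi)-(1+\xi)^{2}=-\xi^{3}/(1+\xi).
\]
Hence $m\le3$. As all positive slopes equal $2$, there is just one of them and $m=2$. For $\xi\ne0$ the function $g_{0}$ vanishes only where $z(\xi)=-1/3$. But $z(\xi)=(1+\xi)^{-1}+3\xi$ takes every value at some $\xi\ne0$. So here too every root of slope zero has $a_{j}=-1/3$.

The same conclusion for $P^{*}$ reads $1/a_{j}=-1/3$. \textit{Hence there are no zero slopes, whatever $s$ is.} Up to the replacement of $P$ by $P^{*}$, the list of slopes is
\[
 (2,-1,-1), \qquad (2,-2), \qquad \mbox{or } \pm1, \mbox{ each taken } m \mbox{ times}.
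\]

In the first case put $k=\xi\kappa$, $z=\eta/\kappa$. Then $\delta/\kappa^{3}\to\xi^{2}+\xi+1/3$. A root $\xi$ of this polynomial is simple and differs from $0$ and $-1$, so it gives a piece parametrized by $\eta$. By (A), $P_{0}$ has a zero $\eta=a_{j}/\xi$ with $s_{j}=-1$. But $g_{0}$ has none, because $V\sim\zeta/z$, $z\zeta\sim a\eta\kappa$, and $1$ is not a slope. This case is impossible.

In the second case $P=z^{2}+b(k)z+p_{0}$ with $b\sim k^{2}/6$. The same holds for $P^{*}$, so $p_{0}=1$. On the piece of section \ref{sub-a} with $\alpha=2$, the function $P$ has a zero near $\eta=a$. The only factor of $g$ that can vanish there is $\sigma$, and $\sigma=0$ implies $c(z)=c(\zeta)$. Thus $b(-\kappa)=b(\kappa)$, and we have the first curve in (\ref{curves}).

\subsection{The case of slopes $\pm1$.}

For finite $k$ and $z$ we have $\delta/\kappa^{2}\to k+2a(z-1)$. The corresponding piece shows that
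\begin{equation}
 Q_{a}(z):=P\left( 2a(1-z),z \right)
 \quad\mbox{divides}\quad
 (3z+1)\prod_{s_{j}=1}(az-a_{j}).
\label{Q}
\end{equation}
Here $Q_{a}(0)=p_{0}\ne0$. For the same reason $\Gamma$ contains no line $k=\mathrm{const}\cdot(1-z)$.

Next we show that a coefficient $a'\ne-a$ of a root of slope one satisfies $1+2aa'\ne0$. Let $U$ be the component of $\Gamma\cap\{|k|\ge\varrho\}$ carrying this root. It is a $d$-sheeted cover of $|k|\ge\varrho$, and $z\sim a'k$ on it. Take $\varrho$ large and then $\kappa$ large. By (B), $P(k+\kappa,z\zeta)$ has no zeros on $U$. Where $k=-\kappa$ we have $\delta=2\kappa(c(z)-c(\zeta))\ne0$, since $a'\ne-a$. By (\ref{cond}), $\delta$ therefore has no more zeros on $U$ than $V$ has.

We count both by the argument principle. At infinity $V\sim z(3+1/\zeta)$, while on $|k|=\varrho$ we have $V/\zeta\to3+1/z$. So $V$ has $d$ zeros. At infinity $\delta\sim k^{2}(\kappa+2a'(\zeta-1))$, with a nonzero coefficient, so its winding number there is $2d$. On $|k|=\varrho$ its winding number is that of $k+2a(z-1)$. If $1+2aa'=0$, this function is $o(k)$ and not identically zero, so its winding number is less than $d$. Then $\delta$ has more than $d$ zeros, a contradiction.

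In particular $2a^{2}\ne-1$. By (\ref{one}), all coefficients of slope one equal $\pm a$, and $a$ occurs once. Any of them could have been chosen as $a$, so $m\le2$.

Let $m=2$. The coefficients of slope one are $a$ and $-a$, and those of slope $-1$ are also opposite. Hence
\[
 P=f(z)+\beta kz^{2}-a^{2}k^{2}z^{2}, \qquad
 f=z^{4}+f_{3}z^{3}+f_{2}z^{2}+f_{1}z+p_{0}.
\]
By (\ref{Q}), both $Q_{a}$ and $Q_{-a}$ divide $(3z+1)(z^{2}-1)$. Their coefficient of $z^{4}$ is $1-4a^{4}$, so $2a^{2}=1$. For $P^{*}$ this reads $2a^{2}/p_{0}=1$, whence $p_{0}=1$. So each of $Q_{\pm a}$ is a product of some of the factors $1+3z$, $1+z$, $1-z$. In any such product the coefficient of $z$ is at least $-1$ and that of $z^{3}$ is at most $0$. From
\[
 f=z^{2}(1-z)^{2}+\left( Q_{a}+Q_{-a} \right)/2
\]
we get $f_{1}\ge-1$ and $f_{3}\le-2$. This is impossible, because the passage to $P^{*}$ exchanges $f_{1}$ and $f_{3}$.

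Finally let $m=1$, so that $P=z^{2}-(ak+b)z+p_{0}$. By (\ref{Q}),
\[
 Q_{a}=(1+2a^{2})z^{2}-(2a^{2}+b)z+p_{0}=(1+2a^{2})(z-1)(z+1/3).
\]
Thus $b=1+p_{0}$ and $3p_{0}=-1-2a^{2}$. For $P^{*}$ the last equality becomes $3p_{0}=-p_{0}^{2}-2a^{2}$, so $p_{0}=\pm1$. If $p_{0}=1$, then $b=2$ and $a^{2}=-2$. Take $k=\kappa=-4/a$ and $z=\zeta=-1$. This point lies on $\Gamma$, and $\delta=2\kappa(\kappa^{2}+8)=0$. But $V=-4$ and $P(2\kappa,1)=8$, contrary to (\ref{cond}). Hence $p_{0}=-1$, $b=0$, $a=\pm1$. This is the second curve in (\ref{curves}).

\section{From the curves to the closures. \label{sec-rec}}

We now show that a closure is determined by its curve. We shall use the fact that an element of $J_{l}$ which is a polynomial of degree less than $r$ in each $z_{\nu}$ is zero.

Let $P$ be one of the polynomials (\ref{curves}), and let $\tilde R$ correspond to the closure (\ref{tw}) or (\ref{vol}) with the same $P$. Suppose that $S=R-\tilde R\ne0$, and let $S^{(l)}$, $l\ge2$, be its lowest part. Subtract the identities (\ref{inv2}) for $R$ and $\tilde R$. We find that, up to terms of degree greater than $l$, the function $D_{t}S-\omega(D,T)S$ lies in the ideal generated by the $D^{i}T^{j}R$. These generators have linearly independent linear parts, so they can be taken as coordinates. The lowest part of an element of the ideal therefore lies in the ideal of these linear parts. Hence
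\[
 \Delta_{l}\,\hat S^{(l)}\in J_{l}.
\]
The polynomials (\ref{curves}) are irreducible, so $J_{l}$ is prime. When all $l$ points coincide,
\[
 \Delta_{l}=(l^{3}-l)k^{3}+6lk\left( c(z^{l})-c(z) \right).
\]
This is unbounded on the branches $z\sim-k^{2}/6$ and $z\sim\pm k$, so $\Delta_{l}\notin J_{l}$. Thus $\hat S^{(l)}\in J_{l}$. Since $S$ depends only on $[y_{0}]$ and $[y_{1}]$, we get $S^{(l)}=0$, a contradiction. Therefore $R=\tilde R$.

It remains to treat $P=P(z)$. Modulo $J_{l}$, both sides of (\ref{res}) are now polynomials in $k_{1},\dots,k_{l}$ with coefficients in a finite-dimensional algebra. The leading form of $\Delta_{l}$ is $\bar k^{3}-\sum k_{\nu}^{3}$, which is not a zero divisor. So the left-hand side has degree at least three unless $R^{(l)}=0$, whereas the right-hand side has degree at most one. By induction on $l$, the function $R$ is linear and $P(\bar z)\hat N_{0}^{(l)}\in J_{l}$ for all $l$. In other words, each $N^{(l)}$ maps the space of sequences annihilated by $P(T)$ into itself.

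The map $N^{(5)}$ takes $n^{d}\zeta^{n}$ to $(n^{2}-1)^{d}n^{3d}\zeta^{5n}$. Taking $d$ maximal, we see that the roots of $P$ are simple. They are also mapped to roots by $\zeta\to\zeta^{5}$, so they are roots of unity. Next, $N^{(3)}$ takes $\zeta^{n}$ to $(4+3c(\zeta))\zeta^{3n}$. The coefficient is nonzero because $c(\zeta)$ is an algebraic integer, so the cube of a root is a root.

The map $N^{(2)}$ shows that the product of two roots $\zeta_{1}$, $\zeta_{2}$ is a root unless $V(\zeta_{1},\zeta_{2})=0$. In that case $c(\zeta_{1}/\zeta_{2})/3$ is an algebraic integer whose conjugates all have modulus less than one, so it vanishes. Then $\zeta_{1}=\pm i\zeta_{2}$ and $c(\zeta_{1})+c(\zeta_{2})=-2$, which gives $\{\zeta_{1},\zeta_{2}\}=\{-1,\pm i\}$. The product is $(\pm i)^{3}$, again a root. Thus the roots form a group, $P=z^{r}-1$, and the closure is (\ref{per}). This completes the proof of the main result.

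The classification does not cover constraints that depend on $n$, that are not analytic at a nonzero constant solution, or that cannot be solved for their extreme fields. Such constraints exist. For instance, the four-periodic pattern $(0,1,u,1)$ reduces (\ref{chain}) to the modified KdV equation $u_{t}=u_{xxx}+6(u^{3})_{x}$.

\section{Symmetries and conservation laws of the KdVVC. \label{sec-sym}}

In this section a local sequence $G=(G_{n})$ consists of smooth functions of $x$, $t$ and finitely many $[q_{j}]$, whose order in $x$ is bounded in $n$. Any explicit dependence on $n$, $x$ and $t$ is allowed. Let $K=q_{xxx}+6DN$. Its linearization is
\[
 L=D^{3}+6D\circ\cN, \qquad \cN=\left( \partial N_{i}/\partial q_{j} \right).
\]
A symmetry is a local solution of $D_{t}G=LG$. A conservation law is an identity $D_{t}\rho_{n}=D\sigma_{n}+\chi_{n+1}-\chi_{n}$ between local sequences whose $n$-th terms involve only sites at a bounded distance from $n$.

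We prove that \textit{the symmetries of the KdVVC are the linear combinations of the five point symmetries
\begin{equation}
 q_{n,x}, \quad K_{n}, \quad 3tK_{n}+xq_{n,x}+q_{n}/2, \quad
 (-1)^{n}q_{n}, \quad (-1)^{n}nq_{n},
\label{syms}
\end{equation}
and that every conserved density is $\lambda_{n}q_{n}$ with constant $\lambda_{n}$, up to a density with zero variational derivative. Moreover, no periodic closure has a symmetry of order greater than three.}

The nonzero entries of $\cN$,
\[
 \cN_{n,n+1}=q_{n}^{3}q_{n-1}, \qquad
 \cN_{nn}=3q_{n+1}q_{n}^{2}q_{n-1}, \qquad
 \cN_{n,n-1}=q_{n+1}q_{n}^{3},
\]
are linearly independent. Also, a total $x$-derivative that contains no derivatives of $q$ does not depend on $q$. So if $M$ is a matrix independent of $q$ and $[\cN,M]$ is a total derivative, then $M$ commutes with all matrix units $e_{ij}$ with $|i-j|\le1$. Such an $M$ is scalar.

Let $G_{*}=M_{0}D^{m}+M_{1}D^{m-1}+\dots$ be the linearization of a symmetry. We may take $m\ge3$ if we allow $M_{0}=0$. Linearizing $D_{t}G=LG$ shows that $D_{t}(G_{*})-[L,G_{*}]$ has order at most one. For $0\le j\le m$ its coefficient of $D^{m+2-j}$ gives
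\begin{eqnarray}
 D_{t}M_{j-2} &=& 3DM_{j}+3D^{2}M_{j-1}+D^{3}M_{j-2}+6\cN M_{j-1}+6D(\cN M_{j-2})
\nonumber\\
 && -\,6\sum_{i\ge0}{m+2+i-j \choose i}M_{j-1-i}\,D^{i}\cN,
\label{rec}
\end{eqnarray}
where $M_{j}=0$ for $j<0$. For $j=0$ we get $M_{0}=M_{0}(t)$. For $j=1,2,3$ the equation contains $[\cN,M_{j-1}]$, and the remark above makes the previous integration constant scalar. The result is
\begin{equation}
 \begin{array}{l}
 M_{0}=\gamma, \qquad M_{1}=\beta, \qquad M_{2}=2m\gamma\cN+\dot\gamma x/3+h, \\[1mm]
 M_{3}=m(m-1)\gamma D\cN+2(m-1)\beta\cN+\dot\beta x/3+\Lambda,
 \end{array}
\label{Ms}
\end{equation}
with scalars $\gamma(t)$, $\beta(t)$, $h(t)$ and a matrix $\Lambda(t)$.

Let $m\ge4$. By (\ref{rec}) with $j=4$,
\[
 D_{t}M_{2}-6[\cN,M_{3}]+6(m-1)M_{2}\,D\cN
\]
is a total derivative. It equals $2m\gamma\sum_{i}(\partial\cN/\partial q_{i})\,q_{i,xxx}$ plus terms that contain only first derivatives and are affine in them. The variational derivatives of the latter terms have order at most one. For the entry $(n,n+1)$, the variational derivative of the sum with respect to $q_{n-1}$ is
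\begin{equation}
 3q_{n}^{2}q_{n,xxx}-D^{3}(q_{n}^{3})=-18q_{n}q_{n,x}q_{n,xx}-6q_{n,x}^{3}.
\label{obs}
\end{equation}
This has order two, so $\gamma=0$. Thus the order of $G$ is at most three.

The same argument applies to the closure of period $r$, with $r\times r$ matrices. For $r\ge3$ nothing changes. For $r=2$ the diagonal entries of $\cN$ are $3q_{0}^{2}q_{1}^{2}$ and the others are $2q_{0}^{3}q_{1}$ and $2q_{0}q_{1}^{3}$. For $r=1$ we have $\cN=5q^{4}$. In both cases only scalars commute with $\cN$, and the obstruction is a nonzero multiple of (\ref{obs}).

Returning to the infinite chain, we put $m=3$ in (\ref{Ms}) and obtain
\[
 G=\gamma K+\beta(q_{xx}+4N)+(\dot\gamma x/3+h)q_{x}+(\dot\beta x/3+\Lambda)q+f(x,t).
\]
We split $D_{t}G=LG$ by the degree in $q$. Degree nine gives $\beta\,(D\cN)N=0$, so $\beta=0$. Degree four gives $D(\cN f)=0$, so $f=0$. Degree one gives $\ddot\gamma=\dot h=0$ and $\dot\Lambda=0$. After subtracting a combination of the first three symmetries (\ref{syms}), we are left with $G=\Lambda q$, where $\Lambda$ is constant and $\Lambda N=\cN\Lambda q$. The $n$-th component of the right-hand side is divisible by $q_{n}^{2}$, while $N_{j}$ is not for $j\ne n$. Hence $\Lambda$ is diagonal, and its entries satisfy $\lambda_{n+1}+2\lambda_{n}+\lambda_{n-1}=0$. This gives the last two symmetries (\ref{syms}).

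For a conservation law, the variational derivative $\psi_{i}=\sum_{n}\delta\rho_{n}/\delta q_{i}$ satisfies the adjoint linearized equation \cite{O}
\[
 D_{t}\psi=D^{3}\psi+6\cN^{T}D\psi.
\]
Suppose that $\psi$ depends on $q$, and let $MD^{m}$, $m\ge0$, be the leading term of its linearization. We linearize the equation. The coefficient of $D^{m+2}$ gives $DM=0$, and that of $D^{m+1}$ shows that $M\cN-\cN^{T}M$ is a total derivative. Hence $Me_{ij}=e_{ji}M$ for $|i-j|\le1$. For $j=i$ this makes $M$ diagonal, and for $j=i+1$ it gives $M=0$, a contradiction. So $\psi=\psi(x,t)$. Then $\cN^{T}\psi_{x}=0$, whence $\psi_{x}=\psi_{t}=0$, as claimed.

The KdVVC thus has neither higher local symmetries nor nonlinear local conservation laws, and in this sense it is not integrable. Of its closures, (\ref{per}) has no higher symmetries either, and on (\ref{tw}) the evolution is a translation. The Volterra closure, which leads to the integrable system (\ref{kn}), is the only other one.

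\end{document}
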